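# Measures on fibres: a short proof of the Barge–Sadun suspension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central result of Barge and Sadun's *Quotient cohomology for tiling spaces* computes the quotient cohomology of a factor map that is one-to-one away from the translates of a lower-dimensional subspace. We derive it from one explicit homeomorphism between spaces of probability measures. The proof takes about a page and applies to arbitrary compact metric spaces. We then compute the cohomology of their nine chair models by a single uniform argument, obtaining their tables in the form corrected by Bugarin and Gähler.

## 1. Results and previous work

Throughout, $H^*$ is Čech cohomology with integer coefficients. For a continuous surjection $f:X\to Y$ of compact metric spaces, with mapping cylinder $M_f$, the *quotient cohomology* is
$$H^m_Q(X,Y)=H^{m+1}(M_f,X).$$
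When $f^*$ is injective on cochains, this is the cohomology of $C^*(X)/f^*C^*(Y)$, because the cokernel of an injective cochain map is quasi-isomorphic to its mapping cone. Both descriptions appear in [BS, §2].

### The suspension formula

**Theorem 1.** *Let $V\cong\mathbb R^d$ act continuously on compact metric spaces $X$ and $Y$, and let $f:X\to Y$ be an equivariant continuous surjection. Let $Y'\subset Y$ be closed and put $X'=f^{-1}(Y')$. Suppose that*

1. *the sets $Y'+v$, $v\in V$, are pairwise disjoint;*
2. *every point outside their union has exactly one preimage;*
3. *$\sup_{y\in Y'}\operatorname{diam}f^{-1}(y+v)\to0$ as $|v|\to\infty$.*

*Then $H_Q^m(X,Y)\cong H_Q^{m-d}(X',Y')$ for all $m$.*

This contains [BS, Proposition 4], the key result of that paper. There $X$ is an $n$-dimensional tiling space and $f$ is $\mathbb R^n$-equivariant. A closed set $X'$ is invariant under a $k$-dimensional subspace $\Gamma$, and $Y'=f(X')$. The hypotheses are:

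- if $x,x'\in X'$ and $f(x'+v)=f(x)$, then $v\in\Gamma$;
- $f$ is one-to-one off $X'+\mathbb R^n$, that is, every nontrivial fibre lies in this set;
- points of $X'$ with the same image are uniformly asymptotic under $\Gamma^\perp$.

The first two hypotheses give $X'=f^{-1}(Y')$. Taking $V=\Gamma^\perp$, the three hypotheses then give conditions 1, 2 and 3 in turn. We obtain their formula
$$H^m_Q(X,Y)\cong H_Q^{m-n+k}(X',Y').$$
As usual, tiling spaces and their factors are taken to be compact metrizable. The original proof also relies on compactness, through the continuity of Čech cohomology.

### The chair models

The main application in [BS] concerns nine spaces. The largest, $\Omega_{X,+}$, consists of tilings by unit squares, each carrying a diagonal arrow and a label 0 or 1 on each side. Its substitution doubles a square and cuts it into four, as follows.

> **Chair rule.** The two children along the parent's arrow inherit that arrow and get label 1 on their inner sides. The other two point to the parent's centre and get label 0 on their inner sides. Outer sides inherit their labels.

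Number the directions
$$u_1=(1,1),\quad u_2=(-1,1),\quad u_3=(2,0),\quad u_4=(0,2).$$
For nonempty $S\subset\{1,2,3,4\}$, let $\Omega_S$ be the factor that keeps the arrowheads and side labels only on segments parallel to some $u_s$ with $s\in S$. The unoriented diagonals are always kept. The nine models are the two-dimensional dyadic solenoid $\Sigma=\Omega_{0,0}$ and the eight spaces $\Omega_S$ in the table below.

Put $\varepsilon_S=1$ if $\{3,4\}\subset S$, and $\varepsilon_S=0$ otherwise. Put $r=1$ if $S$ is contained in $\{1\}$, $\{2\}$ or $\{3,4\}$, and $r=2$ otherwise. Write
$$D=\mathbb Z[\tfrac12],\qquad G_1=\mathbb Z[\tfrac14]\oplus\mathbb Z,\qquad G_2=\tfrac13\mathbb Z[\tfrac14].$$

**Theorem 2.** *For $\emptyset\ne R\subset S$, we have $H^0(\Omega_S)=\mathbb Z$ and*
$$\begin{aligned}
H^1(\Omega_S)&\cong D^2\oplus\mathbb Z^{|S|-r},& H^2(\Omega_S)&\cong G_r\oplus D^{|S|}\oplus\mathbb Z^{\varepsilon_S},\\
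H^1_Q(\Omega_S,\Sigma)&\cong\mathbb Z^{|S|-r},& H^2_Q(\Omega_S,\Sigma)&\cong \big(G_r/\mathbb Z[\tfrac14]\big)\oplus D^{|S|}\oplus\mathbb Z^{\varepsilon_S},\\
H^1_Q(\Omega_S,\Omega_R)&\cong\mathbb Z^{|S|-|R|},& H^2_Q(\Omega_S,\Omega_R)&\cong D^{|S|-|R|}\oplus\mathbb Z^{\varepsilon_S-\varepsilon_R}.
\end{aligned}$$
*The groups in all other degrees vanish.*

| Model | $S$ | $H^1_Q(\Omega_S,\Sigma)$ | $H^2_Q(\Omega_S,\Sigma)$ |
|---|---|---|---|
| $(X,+)$ | 1,2,3,4 | $\mathbb Z^2$ | $\mathbb Z/3\oplus D^4\oplus\mathbb Z$ |
| $(X,-)$ | 1,2,3 | $\mathbb Z$ | $\mathbb Z/3\oplus D^3$ |
| $(X,0)$, the chair | 1,2 | $0$ | $\mathbb Z/3\oplus D^2$ |
| $(/,+)$ | 1,3,4 | $\mathbb Z$ | $\mathbb Z/3\oplus D^3\oplus\mathbb Z$ |
| $(/,-)$ | 1,3 | $0$ | $\mathbb Z/3\oplus D^2$ |
| $(/,0)$ | 1 | $0$ | $D\oplus\mathbb Z$ |
| $(0,+)$ | 3,4 | $\mathbb Z$ | $D^2\oplus\mathbb Z^2$ |
| $(0,-)$ | 3 | $0$ | $D\oplus\mathbb Z$ |

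This covers Theorems 5, 6 and 7 of [BS], with one necessary change. **The entries printed there for $(/,+)$ and $(/,-)$ in Theorems 6 and 7 are incorrect.** Bugarin and Gähler [BG] found this and listed the correct groups for all pairs in the family, without printing the calculation. Theorem 2 agrees with their lists.

### What is new

Barge and Sadun first prove an excision theorem, a Mayer–Vietoris sequence and a fibrewise suspension theorem for $H_Q$. They then write $X$ as an inverse limit of partially collapsed spaces, and use that the bonding maps are homotopy equivalences. The formula is restated in the survey [Sa]. I know of no other proof in this generality.

Putnam [P] and Matui [M] prove related excision theorems for factor groupoids, in K-theory and homology respectively. They impose a regularity condition on the factor map and construct a finer topology on the set where it is not injective.

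The contribution here is the proofs.

- For Theorem 1, a canonical homeomorphism replaces the three preliminary theorems and the partially collapsed spaces. No local product structure or regularity is needed, and the weak-* topology on measures already is the right topology.
- For Theorem 2, we compare every model with one auxiliary space. All connecting maps can then be read from a single difference equation.

Spaces of measures carried by fibres are familiar in dynamics [G] and topology [KW]. Filling finite fibres with simplices is the idea of simplicial resolutions [V]. Step 1 below includes a direct proof of a convex case of the Vietoris–Begle theorem.

Besides homotopy invariance, exact sequences and the suspension isomorphism, the proof of Theorem 1 uses two textbook facts about compact spaces [Sp, Chapter 6]:

- *Continuity:* $H^*(\bigcap K_j)=\varinjlim H^*(K_j)$ for a decreasing sequence $K_j$.
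- *Strong excision:* $H^*(K,A)=\widetilde H^*(K/A)$ for $A\subset K$ closed.

## 2. Proof of Theorem 1

Let $P(X)$ be the compact metrizable space of Borel probability measures on $X$, with the weak-* topology. Define
$$N(f)=\{\mu\in P(X):\ \mu\text{ is carried by one fibre of }f\text{ and is not a point mass}\}.$$
A superscript $+$ denotes one-point compactification.

**Step 1.** *For every continuous surjection $f$ of compact metric spaces, $N(f)$ is locally compact and*
$$H^m_Q(X,Y)\cong\widetilde H^{m+1}(N(f)^+).\tag{1}$$

For $t\ge0$, consider the compact set
$$K_t=\Big\{(y,\mu)\in Y\times P(X):\int \operatorname{dist}(y,f(x))\,d\mu(x)\le t\Big\}.$$
The projection $K_t\to Y$ has convex fibres. For $t>0$, choose finitely many balls $B(f(x_i),t)$ covering $Y$ and a subordinate partition of unity $(\rho_i)$. Then $y\mapsto(y,\sum_i\rho_i(y)\delta_{x_i})$ is a section of the projection, and straight lines in the fibres deform $K_t$ onto it. So $K_t\to Y$ is a homotopy equivalence. By continuity, the projection $\pi:K_0\to Y$ is an isomorphism on cohomology.

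Embed $X$ in $K_0$ by $\iota(x)=(f(x),\delta_x)$, so that $f=\pi\iota$. By the five lemma, the natural maps
$$(M_f,X)\longleftarrow(M_\iota,X)\longrightarrow(K_0,X)$$
are isomorphisms on cohomology. Forgetting $y$ embeds $K_0$ in $P(X)$ and identifies $K_0\setminus X$ with $N(f)$. Hence $K_0/X=N(f)^+$, and strong excision gives (1).

**Step 2.** *Let $f':X'\to Y'$ be the restriction of $f$. Translation of measures,*
$$\Phi:N(f')\times V\to N(f),\qquad(\mu,v)\mapsto\mu+v,$$
*is a homeomorphism.*

The map is continuous. It is injective by condition 1 and surjective by condition 2.

Suppose that $\mu_j+v_j\to\nu\in N(f)$. If $|v_j|\to\infty$ along a subsequence, condition 3 makes the diameters of the supports tend to zero. Then $\nu$ would be a point mass, which it is not. So $(\mu_j,v_j)$ stays in a compact subset of $P(X')\times V$.

Let $(\mu,v)$ be any limit point. Then $\mu+v=\nu$, so $\mu\in N(f')$ and $(\mu,v)=\Phi^{-1}(\nu)$. Thus $\Phi^{-1}$ is continuous.

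**Conclusion.** By Step 2, $N(f)^+$ is the $d$-fold reduced suspension of $N(f')^+$. By (1),
$$H^m_Q(X,Y)\cong\widetilde H^{m+1}(N(f)^+)\cong\widetilde H^{m+1-d}(N(f')^+)\cong H^{m-d}_Q(X',Y').\qquad\blacksquare$$

**Naturality.** Consider a commuting square of continuous maps between two systems as in Theorem 1. Suppose it respects the primed subspaces and satisfies $g(x+v)=g(x)+\lambda v$ for a fixed $\lambda>0$. Pushing measures forward gives a map of the pairs $(K_0,X)$, and $g_*(\mu+v)=g_*\mu+\lambda v$. Dilation by $\lambda$ is homotopic to the identity of $V^+$. So the isomorphism of Theorem 1 commutes with the maps induced by the square.

## 3. Coordinates for the chair models

The rest of the paper proves Theorem 2. This section describes the spaces and involves no cohomology.

Let $L=\mathbb Zu_1+\mathbb Zu_2$. Each $u_s$ is primitive in $L$. Call the three nonzero elements of $L/2L$ *colours*:
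$$a=[u_1],\qquad b=[u_2],\qquad c=[u_3]=[u_4].$$

A point of $\Sigma=\varprojlim\mathbb R^2/2^nL$ is a sequence $\Lambda=(\Lambda_0\supset\Lambda_1\supset\cdots)$, where $\Lambda_n$ is a coset of $2^nL$. The intersection $\bigcap\Lambda_n$ has at most one point, called the *centre*.

A *colouring* $\tau$ of $\Lambda$ gives each $z\in\Lambda_n\setminus\Lambda_{n+1}$ the colour $[2^{-n}(z-w)]$, where $w\in\Lambda_{n+1}$. The centre, if there is one, may have any colour.

Define functions of the colour by their values on $(a,b,c)$:
$$J_1=(0,-1,1),\qquad J_2=(-1,0,1),\qquad J_3=J_4=(1,-1,0).$$
Thus $J_s$ vanishes at $[u_s]$ and takes the values $1$ and $-1$ at the other two colours.

For any $S\subset\{1,2,3,4\}$, let $\Omega_S$ now denote the space of triples $(\Lambda,\tau,(\beta_s)_{s\in S})$, where $\tau$ is a colouring and each $\beta_s:\Lambda_0\to\{0,1\}$ satisfies
$$\beta_s(z)-\beta_s(z-u_s)=J_s(\tau(z)).\tag{2}$$
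Lemma 4 shows that this agrees with §1 for $S\neq\emptyset$. The space $\Omega_\emptyset$ of colourings is our auxiliary space. It is not the solenoid.

The elements with $\Lambda_0=L$ form a compact zero-dimensional $L$-space in the product topology, and $\Omega_S$ is topologized as its suspension. Two elements with the same $\Lambda$ that agree on a large ball about the origin are uniformly close. This will give condition 3 in each use of Theorem 1.

An *$s$-row* is a set $z+\mathbb Zu_s\subset\Lambda_0$. Call it *deep* if it meets every $\Lambda_n$, and *free* if all its points have colour $[u_s]$.

**Lemma 3.**

(a) *On a free $s$-row, the solutions of (2) are the two constants. On any other $s$-row there is exactly one solution.*

(b) *Free rows are deep. On a deep $s$-row, every point except possibly the centre has colour $[u_s]$.*

(c) *There is at most one deep row in each direction. Deep rows in different directions cross at the centre, which then exists.*

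*Proof.* If a row $\ell$ meets $\Lambda_n$, it does so in a progression of step $2^nu_s$. If it also meets $\Lambda_{n+1}$, its points in $\Lambda_n\setminus\Lambda_{n+1}$ have colour $[u_s]$. If it does not, consecutive points of $\ell\cap\Lambda_n$ have colours differing by $[u_s]$, so they alternate between the other two colours. This proves (b).

It also shows that the nonzero jumps prescribed by (2) alternate in sign along every row, which gives (a).

Two deep $s$-rows differ by an element of $\bigcap_n(\mathbb Zu_s+2^nL)=\mathbb Zu_s$, so they coincide. Finally, take $w,w'\in\Lambda_{n+1}$ on deep rows in directions $s\ne t$. Since $2L\subset\mathbb Zu_s+\mathbb Zu_t$, the two lines cross in $w+2^n\mathbb Zu_s\subset\Lambda_n$. This holds for all $n$. $\blacksquare$

In particular, all the forgetful maps $\Omega_S\to\Omega_R\to\Sigma$ are onto. Put
$$\Sigma_s=\{\Lambda:\text{every }\Lambda_n\text{ meets }\mathbb Ru_s\}.$$
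This is a one-dimensional dyadic solenoid, with dense $\mathbb Ru_s$-orbits.

Consider the continuous map that replaces $\Lambda_n,\tau(z),\beta_s(z)$ by $\frac12\Lambda_{n+1},\tau(2z),\beta_s(2z)$. It preserves (2), because the points of $\Lambda_1+u_s$ have colour $[u_s]$. It is bijective: on rows meeting $\Lambda_1$ the discarded bits are given by $\beta_s(w+u_s)=\beta_s(w)$ for $w\in\Lambda_1$, and on other rows by Lemma 3(a).

Let $\sigma$ be its inverse. Then $\sigma(T+v)=\sigma(T)+2v$, and $\sigma$ covers multiplication by 2 on $\Sigma$.

**Lemma 4.** *For $S\ne\emptyset$, the two definitions of $\Omega_S$ agree, compatibly with the forgetful maps.*

*Proof.* Draw the unit squares with vertices in $\Lambda_0+\mathbb Z^2$. Each has exactly one diagonal $[z,z+u_s]$ with $z\in\Lambda_0$ and $s\in\{1,2\}$. Draw it, and mark the directions in $S$ as follows.

- Orient this diagonal along $u_s$ if $\beta_s(z)=1$, and against $u_s$ otherwise.
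- Put the label $\beta_3(z)$ above $[z,z+u_3]$ and the opposite label below it.
- Put the label $\beta_4(z)$ to the right of $[z,z+u_4]$ and the opposite label to its left.

This encoding is continuous. It is also injective. The diagonals show $\Lambda_0$, any one $\beta_s$ gives $\tau$ by (2), and $\Lambda_{n+1}$ is the only coset of $2^{n+1}L$ in $\Lambda_n$ on which $\tau$ is not constant. Since the forgetful maps are onto, it remains to identify the image for $S=\{1,2,3,4\}$.

Under $\sigma$, both halves of a doubled segment inherit its bit. The midpoint of a doubled square has colour $a$ or $b$, according as its diagonal has direction $u_1$ or $u_2$. Equation (2) at this midpoint forces the two new arrows to point inward. It also puts inner labels 1 on the children along the old diagonal and 0 on the others. So $\sigma$ is the chair rule.

By Lemma 3, an element over $\Lambda=(2^nL)_n$ is specified by its *state* at $0$: the colour there, together with the bits $\beta_s(0)$ for which $[u_s]$ is that colour. There are $2+2+4=8$ states. The eight elements are fixed by $\sigma$, and they encode the tilings called $A,\dots,H$ in [BS]. The hull $Z$ of one of them, $T$, is the substitution tiling space. We show that $Z=\Omega_S$.

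All eight states occur in $T$. Those of colours $a$ and $b$ occur at $(4,0)\pm u_1$ and $(4,0)\pm u_2$. Those of colour $c$ occur at $(-2,4),(2,4),(6,4),(10,4)$, where $(\beta_3,\beta_4)=(0,0),(0,1),(1,0),(1,1)$. For each such point $z$, the elements $\sigma^n(T-z)=T-2^nz$ converge to the fixed element with that state. So $Z$ contains all eight, and hence every element with a centre.

As $Z$ maps onto $\Sigma$, it contains every one-point fibre. By Lemma 3, each remaining fibre consists of two elements, distinguished by the constant bit on one free $s$-row. After a translation, that row lies on $\mathbb Ru_s$. Take a fixed element with a free $s$-row carrying the desired bit, and translate it along $\mathbb Ru_s$. By density in $\Sigma_s$, these translates accumulate at the desired element. $\blacksquare$

## 4. Proof of Theorem 2

We use one more standard fact (see [FH]). For the suspension of a compact zero-dimensional $\mathbb Z^2$-space $\Xi$, the group $H^2$ is naturally the group of coinvariants: $C(\Xi,\mathbb Z)$ modulo the differences between functions and their translates.

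By continuity, $H^0,H^1,H^2$ of $\Sigma$ are $\mathbb Z$, $D^2$, $\mathbb Z[\frac14]$. In $H^2(\Sigma)$ the constant function 1 represents $1$, and $\sigma^*=4$. Likewise $H^1(\Sigma_s)=D$, with $\sigma^*=2$.

### Step 1. The colourings

The map $\Omega_\emptyset\to\Sigma$ is three-to-one over the orbit of $(2^nL)_n$ and one-to-one elsewhere. Apply Theorem 1 with $d=2$ and $Y'$ this point. It shows that $H^*_Q(\Omega_\emptyset,\Sigma)$ is $\mathbb Z^2$, concentrated in degree 2, with $\sigma^*=1$. Hence $\Omega_\emptyset$ and $\Sigma$ have the same cohomology outside degree 2, and
$$0\to\mathbb Z[\tfrac14]\to H^2(\Omega_\emptyset)\to\mathbb Z^2\to0$$
is exact. In particular, $(\sigma^*-1)(\sigma^*-4)=0$ on $H^2(\Omega_\emptyset)$.

For an integer function $\varphi\in\mathbb Z^3$ of the colour, let $[\varphi]\in H^2(\Omega_\emptyset)$ be the class of $\varphi(\tau(0))$. These classes generate the quotient $\mathbb Z^2$. Indeed, by uniform continuity, a continuous integer function on $\{\Lambda_0=L\}$ is constant on all but finitely many three-point fibres. Subtracting a function $\varphi_z(\tau(z))$ for each exceptional centre $z$ makes it a function of $\Lambda$ alone.

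Since $[(1,1,1)]=1$, we get a surjection $\mathbb Z^3/\mathbb Z(1,1,1)\to\mathbb Z^2$, which must be an isomorphism. Writing $\alpha_a,\alpha_b,\alpha_c$ for the classes of the three indicator functions, we conclude that
$$H^2(\Omega_\emptyset)=\big(\mathbb Z[\tfrac14]\oplus\mathbb Z\alpha_a\oplus\mathbb Z\alpha_b\oplus\mathbb Z\alpha_c\big)\big/(\alpha_a+\alpha_b+\alpha_c-1).\tag{3}$$

### Step 2. Adding directions

Let $s\notin S$, with $S$ possibly empty, and put $S'=S\cup\{s\}$. Let $Y'\subset\Omega_S$ consist of the elements with a free $s$-row on $\mathbb Ru_s$. By Lemma 3, Theorem 1 applies to $\Omega_{S'}\to\Omega_S$ with $V=u_s^\perp$ and $X'=Y'\times\{0,1\}$. Therefore
$$H^m_Q(\Omega_{S'},\Omega_S)\cong H^{m-1}(Y').$$

By Lemma 3 again, $Y'\to\Sigma_s$ is onto. It fails to be injective only if a second free row, in a direction $t\in S$, crosses the first at the centre. This requires $[u_s]=[u_t]$, that is, $\{s,t\}=\{3,4\}$.

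In that case $Y'\to\Sigma_s$ is two-to-one over one orbit and one-to-one elsewhere, and the two preimages differ only on the crossing row. Theorem 1 with $V=\mathbb Ru_s$ shows that $H^*_Q(Y',\Sigma_s)$ is $\mathbb Z$, in degree 1. So in all cases the only nonzero groups are
$$H^1_Q(\Omega_{S'},\Omega_S)=\mathbb Z,\qquad H^2_Q(\Omega_{S'},\Omega_S)=D\oplus\mathbb Z^{\varepsilon_{S'}-\varepsilon_S}.\tag{4}$$

By naturality, the first $\mathbb Z$ and the summand $D$ in (4) are the isomorphic image of $H^*_Q(\Omega_{\{s\}},\Omega_\emptyset)=H^{*-1}(\Sigma_s)$. This map factors through $H^*_Q(\Omega_{S'},\Omega_\emptyset)$, and the remaining summand in (4) is free. So the exact sequence of the triple $\Omega_{S'}\to\Omega_S\to\Omega_\emptyset$ breaks into split short exact sequences. By induction,
$$H^1_Q(\Omega_S,\Omega_\emptyset)=\bigoplus_{s\in S}\mathbb Ze_s,\qquad H^2_Q(\Omega_S,\Omega_\emptyset)=D^{|S|}\oplus\mathbb Z^{\varepsilon_S},\tag{5}$$
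and the other degrees vanish. Here $e_s$ and the $s$-th copy of $D$ come from $\Omega_{\{s\}}$, and $\sigma^*=2$ on $D^{|S|}$.

The same induction shows that $H^*_Q(\Omega_R,\Omega_\emptyset)$ is a direct summand of (5), with complement the sum of the groups (4) for the added directions. This proves the formulas for $H^*_Q(\Omega_S,\Omega_R)$.

### Step 3. The connecting map

Let $\delta:H^1_Q(\Omega_S,\Omega_\emptyset)\to H^2(\Omega_\emptyset)$ be the connecting map. Equation (2) says that $[J_s]$ becomes zero in $H^2(\Omega_{\{s\}})$. By exactness, it is an integer multiple of $\delta e_s$. But $J_s$ is primitive in $\mathbb Z^3/\mathbb Z(1,1,1)$, since two of its entries differ by 1. Hence
$$\delta e_s=\pm[J_s].$$

For nonempty $S$, these classes span a group of rank $r$, so $\ker\delta\cong\mathbb Z^{|S|-r}$. Killing $[J_s]$ in (3) identifies two of the three generators $\alpha_a,\alpha_b,\alpha_c$.

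- If $r=1$, two generators are identified and the third is eliminated by the relation in (3). The cokernel is $\mathbb Z[\frac14]\oplus\mathbb Z=G_1$.
- If $r=2$, all three become one element $\alpha$ with $3\alpha=1$. The cokernel is $\frac13\mathbb Z[\frac14]=G_2$.

The exact sequence of $\Omega_S\to\Omega_\emptyset$ now gives $H^0(\Omega_S)=\mathbb Z$, no cohomology above degree 2, and
$$0\to D^2\to H^1(\Omega_S)\to\mathbb Z^{|S|-r}\to0,$$
$$0\to G_r\to H^2(\Omega_S)\to D^{|S|}\oplus\mathbb Z^{\varepsilon_S}\to0.$$

The free summands lift. To lift $D^{|S|}$, let $E\subset H^2(\Omega_S)$ be its preimage. The operator $(\sigma^*-1)(\sigma^*-4)$ kills $G_r$, so it defines a map $D^{|S|}=E/G_r\to E$. Its composite with the projection is multiplication by $-2$, which is invertible on $D^{|S|}$. Thus both sequences split, giving $H^*(\Omega_S)$.

Finally, these descriptions show that $H^*(\Sigma)\to H^*(\Omega_S)$ is injective, with image $D^2$ in degree 1 and $\mathbb Z[\frac14]\subset G_r$ in degree 2. So $H^*_Q(\Omega_S,\Sigma)$ is its cokernel, which is as stated. $\blacksquare$
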